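\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{corr}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\Cy}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\def\smallsection#1{\smallskip\noindent\textbf{#1}.}

\title[Commutator estimates for Sobolev flows]{Sharp commutator estimates for the flows of Sobolev vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the a priori estimate
$$\|\Phi_t\circ\Psi_s-\Psi_s\circ\Phi_t\|_{L^1}\le C\,\big|\log\|[X,Y]\|_{L^1}\big|^{-\gamma}$$
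for the flows of vector fields $X\in W^{1,p}$ and $Y\in W^{1,q}$ with bounded divergence and small bracket, where $1<p,q<\infty$. This solves a problem raised by Colombo and Tione.
The first part establishes the estimate with $\gamma=\min\{p,q\}$ if $1/p+1/q<1$, and with $\gamma=1$ if $1/p+1/q=1$. The fields may be unbounded and time-dependent, which gives Alfv\'en's theorem on frozen-in field lines for Sobolev velocities.
The second part shows that both exponents are optimal in high dimension. It also shows that no estimate holds if $1/p+1/q>1$: for all $d\ge3$ and $\alpha<1$ there are such fields on $\R^d$, divergence-free and of class $C^\alpha$, whose bracket vanishes and whose flows do not commute.
\end{abstract}
\subjclass[2020]{35Q49, 34A12, 37C10, 76W05}
\keywords{Lie bracket, regular Lagrangian flows, commutator estimates, Alfv\'en's theorem}

\maketitle
\tableofcontents

\section{Introduction}

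This article gives a quantitative form of the classical implication
\begin{equation}\label{eq:lie}
[X,Y]:=DY\,X-DX\,Y=0\qquad\Longrightarrow\qquad \Phi_t\circ\Psi_s=\Psi_s\circ\Phi_t,
\end{equation}
where $\Phi_t$ and $\Psi_s$ are the flows of the vector fields $X$ and $Y$. The implication underlies the Frobenius theorem. Its time-dependent version says that magnetic field lines move with a perfectly conducting fluid (Alfv\'en's theorem), and that vortex lines move with an ideal fluid (Helmholtz's theorem).

Both sides of \eqref{eq:lie} make sense for Sobolev fields with bounded divergence, whose flows were constructed by DiPerna and Lions \cite{DL89}. Colombo and Tione \cite{CT22} studied \eqref{eq:lie} in this class. They pointed out that smoothing destroys the condition $[X,Y]=0$, and proposed to look for an a priori estimate of $\Phi_t\circ\Psi_s-\Psi_s\circ\Phi_t$ by an integral norm of $[X,Y]$. They reported that their attempts failed, because the natural formulas contain the differentials of the flows, which need not be integrable. Their problem is the following:
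\begin{center}
\emph{If two Sobolev fields have a small bracket, how close are their flows to commuting?}
\end{center}

In the first part of the article, Section~\ref{sec:est}, we consider $X\in W^{1,p}$ and $Y\in W^{1,q}$ with $1<p,q<\infty$. For $\|[X,Y]\|_{L^1}\le\beta\le1/2$ we prove
\begin{equation}\label{eq:intro}
\|\Phi_t\circ\Psi_s-\Psi_s\circ\Phi_t\|_{L^1}\le \frac{C}{|\log\beta|^{\gamma}},
\qquad
\gamma:=\begin{cases}\min\{p,q\}&\text{if }\frac1p+\frac1q<1,\\[2pt] 1&\text{if }\frac1p+\frac1q=1\end{cases}
\end{equation}
(Theorem~\ref{thm:main}). The constant depends on the fields only through their Sobolev norms and the bounds on their divergences. The fields may be unbounded and time-dependent, and the bracket need only be small in a negative Sobolev norm.

The second part, Section~\ref{sec:opt}, concerns optimality. Neither value of $\gamma$ can be increased when the dimension is large (Theorem~\ref{thm:rate}); for $p=q=2$, dimension four suffices. So the exponent does jump on the line $1/p+1/q=1$. Beyond this line \eqref{eq:lie} itself fails in every dimension $d\ge3$, even for compactly supported divergence-free fields of class $C^\alpha$ with $\alpha$ arbitrarily close to $1$ (Theorem~\ref{thm:holder}). For $d\ge3$, therefore, \eqref{eq:lie} holds on $W^{1,p}\times W^{1,q}$ exactly when $1/p+1/q\le1$. We do not determine the best rate in low dimensions, and we obtain no rate for $\{p,q\}=\{1,\infty\}$.

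\subsection{Techniques}
Our argument resembles the scheme by which Becker, Galke, van Luijk and Salzmann \cite{BGLS24} obtain convergence rates for Trotter products. They telescope the global error into short steps and express each step through the \emph{key commutator} $[L,e^{tA}]$. They then check that the remaining evolution preserves enough regularity, and bound the key commutator by interpolation.

\emph{Step 1: Key commutator bound.}
For $A=X\cdot\nabla$ and $L=Y\cdot\nabla$ one has
\[
[L,e^{tA}]f=(\nabla f\circ\Phi_t)\cdot(D\Phi_t\,Y-Y\circ\Phi_t).
\]
This quantity controls the cost of exchanging the two flows over a short time (Lemma~\ref{lem:key}).

\emph{Step 2: Stability of regularity.}
Here the two arguments differ, since Sobolev flows need not preserve any Sobolev space. If we telescoped step by step, each small error would be carried for a time of order one, and its amplification would not be integrable. Instead we bisect the parameter rectangle $[0,t]\times[0,s]$ repeatedly, so that all errors from one subrectangle are carried together (Lemma~\ref{lem:tel}). On the line $1/p+1/q=1$ the $2^k$ rectangles of level $k$ have sides comparable to $2^{-k/p}$ and $2^{-k/q}$. With this choice, the largest amplification over $n$ levels is at most $e^{\eta n+R}$, where $\eta$ is as small as we like and $R$ is integrable (Lemma~\ref{lem:stab}).

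\emph{Step 3: Bounding the key commutator.}
Mollifying at scale $\eps$ changes the bracket by $\mathcal O(\eps)$ in $L^1$. After $n\sim|\log\eps|$ levels, the rectangles are small enough for Step 1 to apply to the mollified fields. The gain $\eps$ then beats the loss $e^{\eta n}$.

The counterexamples start from translations on a branched surface. To make the generators H\"older continuous, we fold a tube around the branch set at all scales. This preserves volume and contracts the directions along which the fields point.

\subsection{Related works}
The implication \eqref{eq:lie} is due to Rampazzo and Sussmann \cite{RS07} for Lipschitz fields and to Yao \cite{Y20} for log-Lipschitz fields. Colombo and Tione \cite{CT22} proved it for bounded Sobolev fields under a differentiability assumption on one flow. They also proved the converse. The case of one Lipschitz and one Sobolev field is treated in \cite{CT22,RST22}. Bonicatto \cite{B25} weakened the assumptions on the second field and proved Alfv\'en's theorem for Lipschitz velocities. Rebucci and Zizza \cite{RZ24} proved \eqref{eq:lie} for bounded \emph{continuous} Sobolev fields in the plane. Theorem~\ref{thm:holder} shows that their result does not extend to any higher dimension.

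The closest work is that of Bianchini and Talamini \cite{BT26}. They settled the qualitative question \eqref{eq:lie} for bounded fields with a common exponent $p=q$: it holds for $p\ge2$, and there is a planar counterexample for $p<2$. We claim no priority for these statements. Our contributions are the estimate \eqref{eq:intro} with its optimal exponents, the full range of pairs $(p,q)$, the treatment of unbounded time-dependent fields, and the H\"older continuous counterexamples.

Several ingredients are borrowed. Controlling the separation of trajectories by a maximal function is the method of Crippa and De Lellis \cite{CD08}. The mollification estimate is of the type used in \cite{CET94}. The bisection resembles Goursat's proof of Cauchy's theorem, combined with Kolmogorov's chaining. Translations on a branched cover are Nelson's example \cite[Sec.~VIII.5]{RS80}, and the threshold $2$ for branching also appears in \cite{HK00}. Area-preserving snakes are used for mixing in \cite{ACM19}.

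\subsection{Outline of the article}
\begin{itemize}
\item[-] Sections~\ref{sec:tel} and~\ref{sec:stab} contain the telescoping argument and the bound on the amplification.
\item[-] Section~\ref{sec:main} proves the main estimate, and Section~\ref{sec:alfven} applies it to magnetic field lines and vortex lines.
\item[-] Section~\ref{sec:surface} introduces the branched surface, and Section~\ref{sec:rate} shows that the exponent $\gamma$ is optimal.
\item[-] Sections~\ref{sec:fold} and~\ref{sec:holder} construct the H\"older continuous counterexamples.
\end{itemize}

\smallsection{Notation}
On $\T^d=\R^d/\Z^d$, the symbol $|x-y|$ means geodesic distance. The operators $D$ and $\dv$ and all convolutions act on the space variables only. The Lebesgue measure of a set $E$ is $|E|$. We often omit the symbol $\circ$ between maps. Implicit constants in Section~\ref{sec:est} depend only on the parameters $d,p,q,M,T$ fixed there, unless stated otherwise.

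\section{Commutator estimates for \texorpdfstring{$1/p+1/q\le1$}{1/p+1/q at most 1}}\label{sec:est}

Fix $M,T>0$ and $1<p,q<\infty$ with $1/p+1/q\le1$, and let $\gamma$ be as in \eqref{eq:intro}. Put $\Omega_t=(0,T-t)\times\T^d$ and $\Omega=\Omega_0$, with points $z=(\tau,x)$. Let $\V_p$ be the set of fields $X:\Omega\to\R^d$ such that
\[
\|DX\|_{L^p(\Omega)}+\|X\|_{L^\infty(0,T;L^1(\T^d))}+\|\dv X\|_{L^\infty(\Omega)}\le M.
\]
Throughout, $X\in\V_p$ and $Y\in\V_q$. The Poincar\'e and H\"older inequalities give $[X,Y]\in L^1(\Omega)$.

Let $\Phi_t:\Omega_t\to\Omega$ and $\Psi_s:\Omega\to\Omega$ be the flows of $(1,X)$ and $(0,Y)$. Thus $\Phi_t$ follows $X$ from time $\tau$ to time $\tau+t$, while $\Psi_s$ follows the frozen field $Y(\tau,\cdot)$. Flows always mean regular Lagrangian flows: almost every trajectory solves the differential equation, and Lebesgue measure is pushed forward to a measure with bounded density. For Sobolev fields with bounded divergence these flows exist and are unique. They are the limits in measure of the flows of the mollified fields, and the density at time $t$ is at most $e^{Mt}$ \cite{DL89,A04}. Hence
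\begin{equation}\label{eq:comp}
\int_{\operatorname{dom}\Xi} f\circ\Xi\le e^{2MT}\int_\Omega f,\qquad f\ge0,
\end{equation}
for every composition $\Xi$ of maps $\Phi_u$ and $\Psi_u$ whose parameters are nonnegative and sum to at most $2T$.

For $t,s\in[0,T]$ we want to compare
\[
\delta_{t,s}(z):=|\Phi_t\Psi_s z-\Psi_s\Phi_t z|,\quad z\in\Omega_t,
\qquad\text{and}\qquad F:=\partial_\tau Y+[X,Y].
\]
We only ever take distances between points with the same time coordinate. For autonomous fields, $\tau$ plays no role and $F=[X,Y]$.

Call the pair $(X,Y)$ \emph{regular} if in addition $X\in L^\infty(0,T;C^2)$ and $Y\in W^{1,1}(0,T;C^2)$. In this case we take the representative of $Y$ that is continuous in $\tau$, and the flows are the classical ones.

\begin{lemm}[Key commutator bound]\label{lem:key}
If $(X,Y)$ is regular and $|DX|,|DY|\le K$, then
\[
\delta_{t,s}(z)\le e^{K(t+s)}\int_0^s\!\!\int_0^t|F|(\Phi_u\Psi_\sigma z)\,du\,d\sigma .
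\]
\end{lemm}

\begin{proof}
The key commutator $\xi_t:=Y\circ\Phi_t-D\Phi_t\,Y$ is absolutely continuous in $t$ and satisfies
\[
\partial_t\xi_t=(DX\circ\Phi_t)\,\xi_t+F\circ\Phi_t,\qquad \xi_0=0 .
\]
Therefore $|\xi_t|\le e^{Kt}\int_0^t|F|\circ\Phi_u\,du$. Since $Y\circ\Psi_r=D\Psi_r\,Y$, we also have
\[
\partial_\sigma\big(\Psi_{s-\sigma}\Phi_t\Psi_\sigma z\big)=-D\Psi_{s-\sigma}(\Phi_t\Psi_\sigma z)\,\xi_t(\Psi_\sigma z).
\]
Integrate over $\sigma\in[0,s]$ and use $|D\Psi_{s-\sigma}|\le e^{Ks}$.
\end{proof}

\subsection{Dyadic telescoping}\label{sec:tel}
Lemma~\ref{lem:key} is useful only when $t,s\lesssim1/K$. We now reduce to that range.

Let $(X,Y)$ be regular. Let $g_X(\tau,\cdot)$ be a suitable dimensional multiple of the Hardy--Littlewood maximal function of $|DX(\tau,\cdot)|$. Then (see \cite[App.~A]{CD08})
\begin{equation}\label{eq:max}
|X(\tau,x)-X(\tau,x')|\le|x-x'|\big(g_X(\tau,x)+g_X(\tau,x')\big),\qquad \|g_X\|_{L^p(\Omega)}\lesssim1 .
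\end{equation}
Define $g_Y$ in the same way, so that $\|g_Y\|_{L^q(\Omega)}\lesssim1$. If $z$ and $z'$ have the same time coordinate, Gr\"onwall's inequality gives
\begin{equation}\label{eq:sep}
|\Phi_tz-\Phi_tz'|\le|z-z'|\exp\int_0^t\big(g_X(\Phi_uz)+g_X(\Phi_uz')\big)\,du ,
\end{equation}
and likewise for $\Psi$ and $g_Y$.

Fix $t,s\in[0,T]$ and put
\[
\theta=\frac12\Big(1+\frac1p-\frac1q\Big)\in(0,1),\qquad
t_k=2^{-\lfloor k\theta\rfloor}t,\qquad s_k=2^{\lfloor k\theta\rfloor-k}s,\qquad \delta_k=\delta_{t_k,s_k}.
\]
In passing from $k$ to $k+1$, exactly one of $t_k,s_k$ is halved. We call $k$ an \emph{$X$-level} or a \emph{$Y$-level} accordingly. Then $t_ks_k=2^{-k}ts$, and
\begin{equation}\label{eq:sides}
t_{k+1}\le T2^{-k\theta}\ \text{ at $X$-levels},\qquad s_{k+1}\le T2^{-k(1-\theta)}\ \text{ at $Y$-levels}.
\end{equation}
For $z\in\Omega_{t_k}$ write $z^+=\Phi_{t_{k+1}}\Psi_{s_{k+1}}z$ and $z^-=\Psi_{s_{k+1}}\Phi_{t_{k+1}}z$. Define
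\begin{align*}
S_k&=\Phi_{t_{k+1}},& a_k(z)&=\int_0^{t_{k+1}}\big(g_X(\Phi_uz^+)+g_X(\Phi_uz^-)\big)\,du&&\text{at $X$-levels},\\
S_k&=\Psi_{s_{k+1}},& a_k(z)&=\int_0^{s_{k+1}}\big(g_Y(\Psi_uz^+)+g_Y(\Psi_uz^-)\big)\,du&&\text{at $Y$-levels}.
\end{align*}
For a word $w\in\{0,1\}^k$ let $S_w=S_{k-1}^{w_{k-1}}\cdots S_0^{w_0}$, which maps $\Omega_t$ into $\Omega_{t_k}$. Finally, set
\[
a_k^*=\max_{w\in\{0,1\}^k}a_k\circ S_w .
\]
In every composition of flows occurring in $a_k\circ S_w$ or $\delta_k\circ S_w$, the parameters of $\Phi$ sum to at most $t$ and those of $\Psi$ to at most $s$. So \eqref{eq:comp} applies to all of them.

\begin{lemm}\label{lem:tel}
For a regular pair and every $n\ge1$,
\[
\delta_{t,s}\le\exp\Big(\sum_{k<n}a_k^*\Big)\sum_{w\in\{0,1\}^n}\delta_n\circ S_w\qquad\text{on }\Omega_t .
\]
\end{lemm}

\begin{proof}
At an $X$-level we have
\[
\Phi_{t_k}\Psi_{s_k}z=S_k(z^+),\qquad S_k(z^-)=(S_kz)^+,\qquad (S_kz)^-=\Psi_{s_k}\Phi_{t_k}z .
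\]
At a $Y$-level we have
\[
\Psi_{s_k}\Phi_{t_k}z=S_k(z^-),\qquad S_k(z^+)=(S_kz)^-,\qquad (S_kz)^+=\Phi_{t_k}\Psi_{s_k}z .
\]
In both cases the triangle inequality and \eqref{eq:sep} give
\[
\delta_k(z)\le|S_k(z^+)-S_k(z^-)|+\delta_{k+1}(S_kz)\le e^{a_k(z)}\delta_{k+1}(z)+\delta_{k+1}(S_kz).
\]
Composing with $S_w$ and summing, we obtain
\[
\sum_{w\in\{0,1\}^k}\delta_k\circ S_w\le e^{a_k^*}\sum_{w\in\{0,1\}^{k+1}}\delta_{k+1}\circ S_w .
\]
The claim follows by induction.
\end{proof}

\subsection{Stability of regularity}\label{sec:stab}
At level $k$ we take a maximum over $2^k$ words. The shortness of the trajectories has to compensate for this, and the condition $1/p+1/q\le1$ ensures that it does.

\begin{lemm}\label{lem:stab}
Let $(X,Y)$ be regular and $\eta>0$. There is a function $R\ge0$ with $\|R\|_{L^\gamma(\Omega_t)}\le C(\eta,d,p,q,M,T)$ such that
\[
\sum_{k<n}a_k^*\le\eta n+R\qquad\text{for all }n .
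\]
\end{lemm}

\begin{proof}
Suppose first that $\kappa:=\frac12(1-\frac1p-\frac1q)>0$. Then $\theta=\frac1p+\kappa$ and $1-\theta=\frac1q+\kappa$. At an $X$-level, Minkowski's inequality together with \eqref{eq:comp}, \eqref{eq:max} and \eqref{eq:sides} gives
\[
\|a_k^*\|_{L^p}\le\Big(\sum_w\|a_k\circ S_w\|_{L^p}^p\Big)^{1/p}\lesssim2^{k/p}t_{k+1}\lesssim2^{-\kappa k}.
\]
In the same way $\|a_k^*\|_{L^q}\lesssim2^{-\kappa k}$ at a $Y$-level. So we can take $R=\sum_ka_k^*$.

Now let $1/p+1/q=1$, so that $\theta=1/p$ and $\gamma=1$. We take $R=\sum_k(a_k^*-\eta)_+$. At an $X$-level put
\[
g_k=g_X\,\mathbf 1_{\{2Tg_X>\eta\,2^{k/p}\}} .
\]
By \eqref{eq:sides}, the function $g_X-g_k$ contributes at most $\eta$ to $a_k$. Bounding the maximum over $w$ by the sum and using \eqref{eq:comp}, we find
\[
\int_{\Omega_t}(a_k^*-\eta)_+\lesssim2^kt_{k+1}\int_\Omega g_k\lesssim2^{k/q}\int_\Omega g_k .
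\]
At each point the sum over $k$ is a finite geometric series:
\[
\sum_k2^{k/q}g_k\le g_X\sum_{k\ge0:\ 2^{k/p}<2Tg_X/\eta}2^{k/q}\lesssim g_X\,(g_X/\eta)^{p/q}=\eta^{1-p}g_X^p .
\]
By \eqref{eq:max}, the $X$-levels contribute $\mathcal O(\eta^{1-p})$ to $\|R\|_{L^1}$. The same argument shows that the $Y$-levels contribute $\mathcal O(\eta^{1-q})$.
\end{proof}

\subsection{The logarithmic estimate}\label{sec:main}
We now drop the regularity assumption and combine the three lemmas.

\begin{theo}\label{thm:main}
Let $1<p,q<\infty$ with $1/p+1/q\le1$, and let $X\in\V_p$ and $Y\in\V_q$. Let $0<\beta\le1/2$, and assume that in the sense of distributions
\[
\partial_\tau Y+[X,Y]=F_0+\dv F_1,\qquad \|F_0\|_{L^1(\Omega)}+\|F_1\|_{L^1(\Omega)}\le\beta .
\]
Then for all $t,s\in[0,T]$,
\[
\big|\{z\in\Omega_t:\delta_{t,s}(z)>3\beta^{1/4}\}\big|+\|\delta_{t,s}\|_{L^1(\Omega_t)}\le\frac{C}{|\log\beta|^{\gamma}},
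\]
where $C=C(d,p,q,M,T)$ and $\gamma$ is given by \eqref{eq:intro}. In particular, if $\partial_\tau Y+[X,Y]=0$, then $\Phi_t\Psi_s=\Psi_s\Phi_t$ almost everywhere.
\end{theo}

For autonomous fields and $|t|,|s|\le T/2$ this gives \eqref{eq:intro}. Negative parameters are covered by changing the signs of the fields.

\begin{proof}
Since $\delta_{t,s}\le\sqrt d$, it suffices to bound the first term. Put $\eps=\beta^{1/2}$. Let $f_\eps=f*\varphi_\eps$, where $\varphi_\eps$ is a standard mollifier supported in the ball of radius $\eps$.

\emph{Step 1: The mollified bracket.}
Let $f,Df\in L^p(\Omega)$ and $g\in L^q(\Omega)$. Then
\[
(fg)_\eps(x)-f_\eps(x)g_\eps(x)=\int\varphi_\eps(y)\big(f(x-y)-f_\eps(x)\big)g(x-y)\,dy ,
\]
and by H\"older's inequality the $L^1$ norm of this function is $\lesssim\eps\|Df\|_{L^p}\|g\|_{L^q}$. The same holds with $p$ and $q$ exchanged. Every term of $[X,Y]$ is a product of one of these two types. Hence $F^\eps:=\partial_\tau Y_\eps+[X_\eps,Y_\eps]$ satisfies
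\begin{equation}\label{eq:Feps}
\|F^\eps-F*\varphi_\eps\|_{L^1}\lesssim\eps,\qquad\text{and so}\qquad\|F^\eps\|_{L^1}\lesssim\eps+\beta/\eps\lesssim\eps .
\end{equation}
We have $X_\eps\in\V_p$ and $Y_\eps\in\V_q$, and $|DX_\eps|,|DY_\eps|\le K$ with $K\lesssim\eps^{-d-1}$. Moreover $\partial_\tau Y_\eps=(F-[X,Y])*\varphi_\eps\in L^1(0,T;C^2)$. So $(X_\eps,Y_\eps)$ is a regular pair. We mark its flows and its defects by a superscript $\eps$. The objects $g_X,g_Y,S_w,R$ below also belong to this pair.

\emph{Step 2: The mollified flows almost commute.}
Choose
\[
n=\Big\lceil\frac{(d+1)\log_2(1/\eps)}{\min\{\theta,1-\theta\}}\Big\rceil .
\]
Then $K(t_n+s_n)\lesssim1$, and $n\le C_1|\log\eps|$ with $C_1=C_1(d,p,q)$. By Lemma~\ref{lem:key}, \eqref{eq:comp} and \eqref{eq:Feps}, the function $Q=\sum_{w\in\{0,1\}^n}\delta^\eps_n\circ S_w$ satisfies
\begin{equation}\label{eq:Q}
\|Q\|_{L^1(\Omega_t)}\lesssim2^nt_ns_n\|F^\eps\|_{L^1}\lesssim\eps .
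\end{equation}
Lemmas~\ref{lem:tel} and~\ref{lem:stab} with $\eta=1/(8C_1)$ give $\delta^\eps_{t,s}\le\eps^{-1/8}e^RQ$. Thus $\delta^\eps_{t,s}\le\eps^{1/2}$ unless $R>|\log\eps|/8$ or $Q>\eps^{3/4}$. By Chebyshev's inequality,
\[
|\{\delta^\eps_{t,s}>\eps^{1/2}\}|\lesssim|\log\eps|^{-\gamma}+\eps^{1/4}.
\]

\emph{Step 3: Removing the mollification.}
For $z\in\Omega_t$, let $z(r)$, $0\le r\le s+t$, be the path that follows $\Psi$ up to $r=s$ and then follows $\Phi$. Let $z^\eps(r)$ be the corresponding path for the mollified flows, and put $e(r)=|z(r)-z^\eps(r)|$. For almost every $z$, inequality \eqref{eq:max} gives
\[
e'\le\big(g_V(z(r))+g_V(z^\eps(r))\big)e+|V-V_\eps|(z(r)),
\]
where $V=Y$ for $r<s$ and $V=X$ for $r>s$. Let $R'(z)$ be the integral over $r$ of the coefficient of $e$, and let $Q'(z)$ be the integral of the last term. Gr\"onwall's inequality yields
\[
|\Phi_t\Psi_sz-\Phi^\eps_t\Psi^\eps_sz|\le \exp(R'(z))\,Q'(z).
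\]
We have $\|V-V_\eps\|_{L^1}\lesssim\eps$. By \eqref{eq:comp} and \eqref{eq:max}, it follows that $\|Q'\|_{L^1}\lesssim\eps$ and $\|R'\|_{L^{\min\{p,q\}}}\lesssim1$. As in Step 2, the left-hand side is at most $\eps^{1/2}$ outside a set of measure $\lesssim|\log\eps|^{-\gamma}+\eps^{1/4}$. The same holds for the opposite order of the flows.

Adding the three bounds gives $\delta_{t,s}\le3\eps^{1/2}=3\beta^{1/4}$ outside a set of measure $\lesssim|\log\beta|^{-\gamma}$.
\end{proof}

For bounded fields the argument is local. This covers the class considered in \cite{CT22,BT26}.

\begin{corr}\label{cor:Rd}
Let $p,q$ be as in Theorem~\ref{thm:main}. Let $X\in W^{1,p}_{\rm loc}(\R^d)$ and $Y\in W^{1,q}_{\rm loc}(\R^d)$ be autonomous fields with $|X|,|Y|,|\dv X|,|\dv Y|\le M$. Given $r,T>0$, put $r'=r+2MT+1$. If $\|[X,Y]\|_{L^1(B_{r'})}\le\beta\le1/2$, then
\[
\|\Phi_t\Psi_s-\Psi_s\Phi_t\|_{L^1(B_r)}\le C|\log\beta|^{-\gamma},\qquad |t|,|s|\le T .
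\]
Here $C$ depends only on $d,p,q,M,T,r$ and on bounds for $\|DX\|_{L^p(B_{r'+1})}$ and $\|DY\|_{L^q(B_{r'+1})}$. In particular, \eqref{eq:lie} holds for such fields.
\end{corr}

\begin{proof}
Multiply both fields by a cutoff with values in $[0,1]$ that equals $1$ on $B_{r'}$ and is supported in $B_{r'+1}$. Regard the products as fields on a torus of side $4(r'+1)$, and run the preceding proof with time horizon $2T$. All paths in that proof that start in $B_r$ stay in $B_{r'-1}$, where the cutoff affects neither the fields nor their mollifications. The bracket is used only in \eqref{eq:Q}. If we integrate there over $x\in B_r$, we only need $\|F^\eps\|_{L^1(B_{r'-1})}$. This norm is $\lesssim\beta+\eps$ by the first bound in \eqref{eq:Feps}.
\end{proof}

\subsection{Application to magnetic field lines and vortex lines}\label{sec:alfven}
A magnetic field $B$ in a fluid with velocity $u$ and resistivity $\nu\ge0$ obeys the induction equation
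\begin{equation}\label{eq:ind}
\partial_\tau B+u\cdot\nabla B-B\cdot\nabla u=\nu\Delta B,\qquad\dv u=\dv B=0 .
\end{equation}
With $X=u$ and $Y=B$, the map $\Phi_t$ moves fluid particles and $\Psi_s$ moves points along field lines. So $\delta_{t,s}$ measures how far the field lines slip relative to the fluid.

\begin{corr}[Alfv\'en's theorem]\label{cor:alfven}
Let $p,q$ be as in Theorem~\ref{thm:main}, let $u\in\V_p$ and $B\in\V_q$ solve \eqref{eq:ind}, and let $t,s\in[0,T]$. If $\nu=0$, then $\Phi_t\Psi_s=\Psi_s\Phi_t$ almost everywhere in $\Omega_t$. If $0<\nu\le1/2$, then
\[
\|\delta_{t,s}\|_{L^1(\Omega_t)}\le C(d,p,q,M,T)\,|\log\nu|^{-\gamma}.
\]
\end{corr}

\begin{proof}
Take $F_0=0$ and $F_1=\nu DB$, so that $\|F_1\|_{L^1}\lesssim\nu$. Theorem~\ref{thm:main} gives the claim for small $\nu$. For the remaining values of $\nu$, use $\delta_{t,s}\le\sqrt d$.
\end{proof}

In particular, field lines are frozen into the fluid for every solution with $\nu=0$ and $u,B\in L^\infty_\tau L^2_x\cap L^2_\tau H^1_x$. For $\nu\to0$ the statement requires gradient bounds that are uniform in $\nu$. These are an assumption, and they do not follow from the energy inequality.

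\begin{ex}[Helmholtz's theorem]
Let $u\in L^\infty_\tau L^2_x\cap L^3_\tau W^{2,3/2}_x$ be a weak solution of the incompressible Euler equations on $\T^3$, with vorticity $\omega\in L^\infty_\tau L^1_x$. Then $\partial_\tau\omega+[u,\omega]=0$. We have $D\omega\in L^{3/2}(\Omega)$, and $Du\in L^3(\Omega)$ by the Sobolev embedding. Corollary~\ref{cor:alfven} with $(p,q)=(3,3/2)$ shows that vortex lines move with the fluid. Here the exponents differ and both fields may be unbounded.
\end{ex}

\section{Optimality and H\"older continuous counterexamples}\label{sec:opt}

All fields in this section are autonomous and divergence-free. We build them on products $\Sigma\times\R^m$ and move them to Euclidean space by the following observation.

\begin{lemm}\label{lem:embed}
Let $\Sigma$ be a closed $k$-manifold with a volume form $\omega$, and let $m\ge1$. Assume that $\Sigma$ embeds in $\R^{k+m}$ with trivial normal bundle. Then for every $b>0$ there is a smooth embedding of $\Sigma\times[-b,b]^m$ into $(0,1)^{k+m}$ with constant Jacobian.
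\end{lemm}

\begin{proof}
In tubular coordinates $(\xi,r)\in\Sigma\times\R^m$, Lebesgue measure is $J(\xi,r)\,\omega\,dr$ with $J$ smooth and positive. Replacing $r_1$ by $\int_0^{r_1}J\,dr_1$ makes the density equal to $1$ near $\Sigma$. Now rescale the normal coordinates and the ambient space.
\end{proof}

Such an embedding preserves brackets and the condition $\dv=0$. It changes distances, Sobolev norms and H\"older norms by bounded factors. A field with compact support in $(0,1)^d$ can be regarded as a field on $\R^d$ or on $\T^d$.

\subsection{A branched surface}\label{sec:surface}
Let $\Sigma$ be a double cover of the flat torus $\R^2/(100\Z)^2$, branched over the two points $(0,0)$ and $(50,50)$. Away from the branch points, the flat coordinates $(u_1,u_2)$ define an area form $\omega=du_1\wedge du_2$ and fields $U_i=\partial/\partial u_i$. These fields are divergence-free and have zero bracket. Their flows are defined for all times outside a null set, and they preserve $\omega$.

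Let $O\subset\Sigma$ be the preimage of $(-\frac34,-\frac14)^2$. Starting from $\xi\in O$, follow $U_1$ and $U_2$ for unit time, in either order. The two paths project onto the boundary of a unit square that contains exactly one branch point. Hence:
\begin{equation}\label{eq:nelson}
\text{the two endpoints are the two distinct preimages of a point of }[\tfrac14,\tfrac34]^2 .
\end{equation}
Both paths stay at flat distance at least $1/4$ from the branch points.

We are still free to choose the smooth structure at the branch points. Fix $\theta_1,\theta_2>0$ with $\theta_1+\theta_2=1$. For $y=|y|(\cos\phi,\sin\phi)$ put $a=|y|^2/2$ and
\[
H(y)=\big(a^{\theta_1}\cos\vartheta,\ a^{\theta_2}\sin\vartheta\big),\qquad\text{where}\quad
\phi=\int_0^\vartheta\big(\theta_1\cos^2\vartheta'+\theta_2\sin^2\vartheta'\big)\,d\vartheta' .
\]
The map $\phi\mapsto\vartheta$ is a diffeomorphism $\R/2\pi\Z\to\R/4\pi\Z$. So $H$ is a double covering of the punctured plane. Moreover,
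\[
dH_1\wedge dH_2=(\theta_1\cos^2\vartheta+\theta_2\sin^2\vartheta)\,da\wedge d\vartheta=da\wedge d\phi=dy_1\wedge dy_2 .
\]
Near each branch point we use the chart $\{|y|<4\}$ in which the covering map is $H$, up to a translation. This makes $\Sigma$ a smooth closed oriented surface on which $\omega$ is a smooth area form. Such a surface embeds in $\R^3$, so Lemma~\ref{lem:embed} applies for all $m\ge1$. In the two charts,
\begin{equation}\label{eq:U}
U_1=(\partial_2H_2,-\partial_1H_2),\qquad U_2=(-\partial_2H_1,\partial_1H_1).
\end{equation}
Thus $U_i$ is smooth for $y\ne0$ and homogeneous of degree $1-2\theta_i$.

\subsection{Optimality of the exponent}\label{sec:rate}

\begin{theo}\label{thm:rate}
Let $1<p,q<\infty$, and assume one of the following:
\begin{enumerate}
\item $1/p+1/q=1$ and $d\ge2+\max\{p,q\}$;
\item $1/p+1/q<1$, $d\ge2+\min\{p,q\}$ and $d\ge9$.
\end{enumerate}
Then there are $M,c>0$ with the following property. For every sufficiently small $\beta>0$ there are smooth divergence-free fields $X,Y$ on $\T^d$ such that
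\[
\|X\|_{W^{1,p}}+\|Y\|_{W^{1,q}}\le M,\qquad\|[X,Y]\|_{L^1}\le\beta,\qquad\|\delta_{1,1}\|_{L^1(\T^d)}\ge c\,|\log\beta|^{-\gamma}.
\]
\end{theo}

\begin{proof}
(1) Put $(p_1,p_2)=(p,q)$ and $\theta_i=1/p_i$. Let $\chi$ be a smooth function on $\R^2$ that vanishes near $0$ and equals $1$ for $|y|\ge1$. In both charts, replace $H_j$ in \eqref{eq:U} by $\chi(y/\eps)H_j$. This gives smooth divergence-free fields $U_i^\eps$ on $\Sigma$ with
\[
|U_i^\eps|\lesssim(|y|+\eps)^{1-2/p_i},\qquad|DU_i^\eps|\lesssim(|y|+\eps)^{-2/p_i}.
\]
Hence $\|U_i^\eps\|_{L^{p_i}}\lesssim1$ and $\|DU_i^\eps\|_{L^{p_i}}^{p_i}\lesssim|\log\eps|$. The bracket $[U_1^\eps,U_2^\eps]$ is $\mathcal O(\eps^{-1})$ and is supported where $|y|\le\eps$. Its $L^1$ norm is therefore $\mathcal O(\eps)$.

Choose $\zeta\in C_c^\infty(\R^{d-2})$ equal to $1$ on the unit ball, and define $r$ by $r^{d-2}=1/|\log\eps|$. On $\Sigma\times\R^{d-2}$ put
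\[
X=\zeta(v/r)U_1^\eps,\qquad Y=\zeta(v/r)U_2^\eps,\qquad v\in\R^{d-2}.
\]
Then $\|X\|^p_{W^{1,p}}\lesssim r^{d-2}|\log\eps|+r^{d-2-p}\lesssim1$, and similarly $\|Y\|_{W^{1,q}}\lesssim1$. The bracket is $\zeta(v/r)^2[U_1^\eps,U_2^\eps]$. For small $\eps$, \eqref{eq:nelson} gives $\delta_{1,1}\gtrsim1$ on $O\times\{|v|<r\}$, a set of measure $\gtrsim1/|\log\eps|$. It remains to apply Lemma~\ref{lem:embed} and to take for $\eps$ a small multiple of $\beta$.

(2) By symmetry we may assume $p\le q$. On a compact quotient of $SL_2(\R)$, the geodesic flow $g_t$ and the expanding horocycle flow $h_s$ preserve volume and satisfy
\begin{equation}\label{eq:horo}
g_t\,h_s=h_{se^t}\,g_t .
\end{equation}
The quotient is a parallelizable $3$-manifold and $d-2\ge7$, so it embeds in $\R^{d-2}$ with trivial normal bundle. Multiply the two generators by a cutoff in the normal variables and apply Lemma~\ref{lem:embed}. We obtain divergence-free fields $Z_1,Z_2\in C_c^\infty((0,1)^{d-2})$. Their flows, again called $g_t$ and $h_s$, satisfy \eqref{eq:horo} on a nonempty invariant open set $O'$, on which $h_1$ is not the identity. Choose $f\in C_c^\infty((0,1)^{d-2})$ with $|f|\le1/4$ and $f\circ h_1\not\equiv f$ on $O'$. Choose also smooth functions $\chi_1,\chi_2$ with integral $1$, supported in $(\frac14,\frac12)$ and $(\frac12,1)$ respectively.

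For large $\lambda$ define $r$ by $r^{d-2}=\lambda^{-p}$. Writing $x=(x',x_{d-1},x_d)$, put
\[
X=e_{d-1}+\lambda\chi_1(x_{d-1})\,rZ_1(x'/r)+\chi_2(x_{d-1})f(x'/r)\,e_d,\qquad Y=e^{-\lambda}rZ_2(x'/r).
\]
These fields are divergence-free. We have $\|X\|^p_{W^{1,p}}\lesssim1+r^{d-2}(\lambda^p+r^{-p})\lesssim1$ and $\|Y\|_{W^{1,\infty}}\lesssim e^{-\lambda}$. Hence $\|[X,Y]\|_{L^1}\lesssim e^{-\lambda}$.

For $x'=r\xi$ with $\xi\in O'$ and $0<x_{d-1}<1/4$,
\[
\Phi_1x=\big(rg_\lambda\xi,\ x_{d-1},\ x_d+f(g_\lambda\xi)\big),\qquad\Psi_1x=\big(rh_{e^{-\lambda}}\xi,\ x_{d-1},\ x_d\big).
\]
By \eqref{eq:horo}, the last coordinates of $\Phi_1\Psi_1x$ and $\Psi_1\Phi_1x$ differ by $(f\circ h_1-f)(g_\lambda\xi)$. Since $g_\lambda$ preserves $O'$ and volume,
\[
\|\delta_{1,1}\|_{L^1}\ge\tfrac14\,r^{d-2}\int_{O'}|f\circ h_1-f|\gtrsim\lambda^{-p}.
\]
Take $\lambda=2|\log\beta|$.
\end{proof}

\subsection{Folding a tube}\label{sec:fold}
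The fields $U_1,U_2$ are never both continuous at the branch points. We will repair this by a singular change of variables in three dimensions, built from the following map. Write points of $\R^3$ as $(y_1,y_2,v)$, and let $\Cy_r=[-r,r]^2\times\R$.

\begin{lemm}\label{lem:fold}
There are absolute constants $c\in(0,\frac18]$ and $C_0\ge1$ with the following property. For every sufficiently large integer $n$ there is a smooth volume-preserving diffeomorphism $\Pi$ of $\R^3$ that commutes with $v\mapsto v+1$, equals the identity outside $\Cy_{3/4}$, and satisfies
\begin{equation}\label{eq:fold}
D\Pi=G\,\diag(n^{-1},n^{-1},n^2),\qquad|G|,|G^{-1}|\le C_0\qquad\text{on }\Cy_c .
\end{equation}
\end{lemm}

\begin{proof}
\emph{Step 1: Folding a strip.}
In the annulus $\mathcal A=(-\frac12,\frac12)\times\R/\Z$, take the $2n$ segments $[-\frac14,\frac14]\times\{j/2n\}$. Join consecutive segments, alternately on the left and on the right, by copies of one fixed smooth U-turn scaled by $1/n$. The result is a smooth simple closed curve that winds once around $\mathcal A$. Its length is $\ell=n+\mathcal O(1)$, with $\ell\ge n$. As a function of arclength $a$, its curvature satisfies $|\kappa|\lesssim n$ and $|\kappa'|\lesssim n^2$.

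For a small absolute constant $c_1$, the normal coordinates $(r,a)$ parametrize an embedded strip $|r|\le c_1/n$ on which $|\kappa r|\le1/2$. The area element is $(1-\kappa r)\,dr\,da$. So $b=r-\kappa r^2/2$ and $a$ are area-preserving coordinates. We have
\[
\partial_br=\frac1{1-\kappa r}=\mathcal O(1),\qquad\partial_ar=\frac{\kappa'r^2}{2(1-\kappa r)}=\mathcal O(1).
\]
Hence the parametrization by $(b,a)$ has a differential that is bounded uniformly in $n$. Its determinant is $1$, so its inverse is bounded as well.

Put $b=y/\ell$, $a=\ell v$ and $c=\min\{c_1/4,1/8\}$. We obtain an area- and orientation-preserving embedding $\iota:[-2c,2c]\times\R/\Z\to\mathcal A$ with
\[
D\iota=G'\diag(n^{-1},n),\qquad|G'|,|G'^{-1}|\lesssim1 .
\]
Our curve is isotopic to the core circle of $\mathcal A$. By uniqueness of tubular neighbourhoods and the isotopy extension theorem \cite[Chs.~4 and~8]{H76}, there is a smooth compactly supported isotopy $(\psi_\rho)_{0\le\rho\le1}$ of $\mathcal A$ such that $\psi_0$ is the identity and $\psi_1$ extends $\iota$. We lift it to $\R^2$, extended by the identity for $|y|\ge1/2$.

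\emph{Step 2: Folding in both directions.}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-\frac12,\frac12]$, and supported in $(-\frac58,\frac58)$. Let $\Pi_1$ fix $y_2$ and act on $(y_1,v)$ by $\psi_{\chi(y_2)}$. Let $\Pi_2$ fix $y_1$ and act on $(y_2,v)$ by $\psi_{\chi(y_1)}$. With $Z=\diag(1,1,n)$, set
\[
\widetilde\Pi=\Pi_1\,Z^{-1}\,\Pi_2\,Z .
\]
This diffeomorphism commutes with $v\mapsto v+1$ and is the identity outside $\Cy_{5/8}$. The map $Z^{-1}\Pi_2Z$ sends $\Cy_{2c}$ into $\{|y_1|\le2c,\ |y_2|<\frac12\}$. On $\Cy_{2c}$, therefore, $\widetilde\Pi$ preserves volume and
\[
D\widetilde\Pi=G_1\diag(n^{-1},1,n)\,Z^{-1}\,G_2\diag(1,n^{-1},n)\,Z=G_1G_2\diag(n^{-1},n^{-1},n^2).
\]
Here $G_i$ is $G'$ acting in the $(y_i,v)$-plane, and we used that $G_2$ commutes with $\diag(n^{-1},1,1)$.

\emph{Step 3: Correcting the volume.}
We use Moser's lemma \cite{M65} in its compactly supported form. Suppose that two volume forms on a connected manifold agree outside a compact set, and that their difference has integral zero. Then one is the pullback of the other under the time-one map of a compactly supported flow.

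Apply this to $\widetilde\Pi^*dx$ and $dx$ on the connected manifold $\{c<\max|y_i|<\frac34\}\times\R/\Z$. The integrals agree because $\widetilde\Pi$ maps $\Cy_{3/4}$ onto itself and preserves volume on $\Cy_c$. Lift the resulting flow to $\R^3$ and precompose $\widetilde\Pi$ with its time-one map. This gives $\Pi$.
\end{proof}

\subsection{Counterexamples for \texorpdfstring{$1/p+1/q>1$}{1/p+1/q greater than 1}}\label{sec:holder}

\begin{theo}\label{thm:holder}
Let $d\ge3$, $0<\alpha<1$, and $1\le p,q<\infty$ with $1/p+1/q>1$. There are compactly supported divergence-free fields
\[
X\in C^\alpha\cap W^{1,p}(\R^d),\qquad Y\in C^\alpha\cap W^{1,q}(\R^d),
\]
smooth outside a closed null set, such that $[X,Y]=0$ almost everywhere and $\Phi_1\Psi_1\ne\Psi_1\Phi_1$ on a set of positive measure.
\end{theo}

\begin{proof}
It suffices to treat $d=3$. For larger $d$, multiply both fields by a cutoff in the additional variables that equals $1$ on a ball.

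\emph{Step 1: Parameters.}
Put $(p_1,p_2)=(p,q)$. Since $1/p+1/q>1$, we can choose $\theta_1,\theta_2$ in Section~\ref{sec:surface} with $\theta_ip_i<1$. Next choose $\sigma\le c$, with $1/\sigma$ an integer, so small that
\begin{equation}\label{eq:par1}
\mu_i:=C_0^2\sigma^{-2\theta_i}\qquad\text{satisfies}\qquad\sigma^2\mu_i^{p_i}<1,\quad i=1,2 .
\end{equation}
Finally choose $n$ so large that Lemma~\ref{lem:fold} applies and $\lambda:=\sigma/n$ satisfies
\begin{equation}\label{eq:par2}
C_0\lambda\le\tfrac12,\qquad\lambda\mu_i\le\lambda^\alpha,\quad i=1,2 .
\end{equation}
This order of choices is possible because $C_0$ does not depend on $n$. From now on, implicit constants may depend on all these parameters, but not on the index $k$.

\emph{Step 2: Folding at all scales.}
Let $\Lambda=\sigma\diag(1,1,n^{-3})$ and $E=\Pi\Lambda$. Then $E(\Cy_1)\subset\Cy_{3/4}$, and \eqref{eq:fold} gives
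\begin{equation}\label{eq:E}
|DE|\le C_0\lambda,\qquad|(DE)^{-1}|\le C_0/\lambda,\qquad|D^2E|\lesssim1\qquad\text{on }\Cy_1 .
\end{equation}
The last bound holds by periodicity. Define
\[
\Theta_k=\Pi\,(\Lambda\Pi\Lambda^{-1})\cdots(\Lambda^k\Pi\Lambda^{-k})=E^k\,\Pi\,\Lambda^{-k},\qquad N_k=E^k(\Cy_1).
\]
Each $\Theta_k$ is a volume-preserving diffeomorphism that commutes with $v\mapsto v+1$. The closed sets $N_k=\Theta_k(\Cy_{\sigma^k})$ are nested and have volume $4\sigma^{2k}$ per period. So $\Gamma=\bigcap_kN_k$ is a closed null set.

The factor $\Lambda^j\Pi\Lambda^{-j}$ is the identity outside $\Cy_{3\sigma^j/4}$. Hence the sequence $\Theta_k$ is locally eventually constant on $\{y\ne0\}$. Its limit is a volume-preserving diffeomorphism
\[
\Theta:\{y\ne0\}\to\R^3\setminus\Gamma ,
\]
equal to the identity outside $\Cy_{3/4}$. It agrees with $\Theta_k$ near $\Cy_{\sigma^k}\setminus\Cy_{\sigma^{k+1}}$ and maps this set onto $N_k\setminus N_{k+1}$. Since $\Cy_1$ is convex, \eqref{eq:E} also gives
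\[
|\Theta_k-\Theta_{k-1}|=|E^k\Pi\Lambda^{-k}-E^k\Lambda^{-k}|\lesssim(C_0\lambda)^k .
\]
So $\Theta$ moves points by a bounded distance.

\emph{Step 3: The fields.}
Let $\Sigma^*$ be $\Sigma$ without its branch points. Define $\Theta$ on $\Sigma^*\times\R$ by the map above in each of the two charts, and by the identity elsewhere. From now on $\Gamma$ denotes the union of the two exceptional sets. Choose $\zeta\in C_c^\infty(\R)$ equal to $1$ on $(-1,1)$, and put
\[
V_i=\zeta(v)U_i,\qquad W_i=\Theta_*V_i\ \text{ off }\Gamma,\qquad W_i=0\ \text{ on }\Gamma .
\]
The fields $W_i$ have compact support in $\Sigma\times\R$. Off $\Gamma$ they are smooth and divergence-free, and their bracket vanishes.

We estimate them in one chart. By homogeneity,
\[
(\Lambda^{-k})_*V_i=\sigma^{-2\theta_ik}\,\zeta\big((\sigma n^{-3})^kv\big)\,U_i(y).
\]
On $\Cy_1\setminus\Cy_\sigma$ this field has $C^1$ norm $\lesssim\sigma^{-2\theta_ik}$, and so does its pushforward under $\Pi$. For any smooth field $V$ defined on a part of $\Cy_1$, the formula $E_*V=(DE\,V)\circ E^{-1}$ and \eqref{eq:E} give
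\[
\|E_*V\|_\infty\le C_0\lambda\|V\|_\infty,\qquad\|D(E_*V)\|_\infty\le C_0^2\|DV\|_\infty+C\|V\|_\infty .
\]
Since $C_0\lambda\le1/2$, iteration yields $\|D(E_*^kV)\|_\infty\le C_0^{2k}(\|DV\|_\infty+2C\|V\|_\infty)$. Altogether,
\begin{equation}\label{eq:W}
|W_i|\lesssim(\lambda\mu_i)^k,\qquad|DW_i|\lesssim\mu_i^k\qquad\text{on }N_k\setminus N_{k+1}.
\end{equation}

\emph{Step 4: Regularity across $\Gamma$.}
We have $\lambda\mu_i<1$, and $N_{k+1}$ lies in the interior of $N_k$. So \eqref{eq:W} shows that $W_i$ is continuous. Let $f$ be a component of $W_i$. Put $m_k=C(\lambda\mu_i)^k$, with $C$ so large that $|f|<m_k$ on $N_k$, and define
\[
f_k=\operatorname{sign}(f)\,(|f|-m_k)_+ .
\]
The function $f_k$ vanishes near $N_k$. It is locally Lipschitz, and $|Df_k|\le|Df|\,\mathbf 1_{\Cy_1\setminus N_k}\lesssim\mu_i^k$ almost everywhere on $\Cy_1$. Also $|f-f_k|\le m_k$.

By \eqref{eq:W}, \eqref{eq:par1} and the compact support of $f$,
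\[
\int_{\Cy_1\setminus\Gamma}|Df|^{p_i}\lesssim\sum_k\big(\sigma^2\mu_i^{p_i}\big)^k<\infty .
\]
Dominated convergence gives $Df_k\to Df\,\mathbf 1_{\{f\ne0\}}$ in $L^{p_i}(\Cy_1)$, while $f_k\to f$ uniformly. Hence $W_i\in W^{1,p_i}$. Since $\Gamma$ is null, $\dv W_i=0$ and $[W_1,W_2]=0$ hold almost everywhere and in the sense of distributions.

Now let $x,x'\in\Cy_1$ with $\lambda^{k+1}<|x-x'|\le\lambda^k$. By \eqref{eq:par2},
\[
|f(x)-f(x')|\le2m_k+|f_k(x)-f_k(x')|\lesssim(\lambda\mu_i)^k\le\lambda^{\alpha k}\lesssim|x-x'|^\alpha .
\]
Thus $W_i\in C^\alpha$.

\emph{Step 5: The flows.}
Conjugate the flow of $V_i$ by $\Theta$. The result is defined almost everywhere, preserves volume, and consists of integral curves of $W_i$. By uniqueness it is the regular Lagrangian flow of $W_i$. Since $\Theta$ is injective, \eqref{eq:nelson} shows that the time-one maps fail to commute almost everywhere on $\Theta(O\times(-1,1))$. This set has positive measure. Lemma~\ref{lem:embed} carries $W_1,W_2$ to the required fields $X,Y$ on $\R^3$.
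\end{proof}

\begin{rem}
Mollify the fields of Theorem~\ref{thm:holder}. The resulting smooth divergence-free fields are bounded in $C^\alpha\cap W^{1,p}$ and $C^\alpha\cap W^{1,q}$, and their brackets tend to zero in $L^1$. Their flows converge in measure to $\Phi$ and $\Psi$ and preserve volume, so the compositions converge as well. Thus $\|\delta_{1,1}\|_{L^1}$ does not tend to zero. For $1/p+1/q>1$ and $d\ge3$, no modulus of continuity can replace the logarithm in \eqref{eq:intro}.
\end{rem}

Combining the two parts of the article gives the exact range of validity of \eqref{eq:lie}.

\begin{corr}
Let $d\ge3$, $1\le p,q\le\infty$ and $0<\alpha<1$. The implication \eqref{eq:lie} holds for all bounded fields $X\in W^{1,p}_{\rm loc}(\R^d)$ and $Y\in W^{1,q}_{\rm loc}(\R^d)$ with bounded divergence if and only if $1/p+1/q\le1$. The same equivalence holds if the fields are also required to be of class $C^\alpha$.
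\end{corr}

\begin{proof}
Necessity is Theorem~\ref{thm:holder}. Sufficiency for $\{p,q\}=\{1,\infty\}$ is the case of one locally Lipschitz field, which follows from \cite[Thm.~1.1]{CT22}. In all other cases, replace any infinite exponent by a large finite one and apply Corollary~\ref{cor:Rd}.
\end{proof}

\end{document}
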